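\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\mm{{\mathbb M}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\newcommand{\Syz}{\mathrm{Syz}}

\begin{document}

\title[Implicitization by a single determinant]{Implicitization by a
single determinant: multiple base points and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bus\'e, Cox and D'Andrea proved that the implicit equation of a
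properly parametrized surface is a determinant of moving planes and
quadrics, provided that the base scheme is a local complete
intersection satisfying a regularity condition and a syzygy condition.
By adapting the blending forms to the base points, we replace these
conditions by a bound on the base points beyond the first
infinitesimal neighborhoods.  The other base points may have any
number, position and multiplicities, and the bound cannot be raised.
We also extend their theorem to hypersurfaces of every dimension, with
no condition on the simple base points.
\end{abstract}

\keywords{implicitization, moving quadrics, base points, determinantal
representations}

\subjclass[2020]{Primary 14Q10; Secondary 13C14, 13D02, 14M12}

\maketitle

\section{Introduction}

Let $R$ be the homogeneous coordinate ring of the complex projective
space $\PP^m$, $m\ge2$.  Let $f_0,\dots,f_{m+1}\in R_n$ be linearly
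independent forms whose base scheme $Z=V(f_0,\dots,f_{m+1})$ is finite,
and suppose that
\begin{equation}
\label{param}
\phi=(f_0:\dots:f_{m+1}):\PP^m\dashrightarrow\PP^{m+1}
\end{equation}
maps with degree $h$ to a hypersurface with irreducible equation $P$.
Our aim is to write $P^h$ as the determinant of one square matrix whose
rows are relations involving the $f_i$.

For surfaces, Sederberg and Chen \cite{SC} proposed to use linear and
quadratic relations, called \emph{moving planes} and \emph{moving
quadrics}.  The first proof of validity, for $Z=\emptyset$, is in
\cite{CGZ}.  Bus\'e, Cox and D'Andrea \cite{BCD} allowed $Z$ to be a
local complete intersection.  They assume that $h=1$ and that, for
$d=n-1$ or $d=n-2$, the ideal of the $f_i$ is $(d+n)$-regular and three
general combinations of the $f_i$ have no syzygy of degree $d$.  These
are global conditions.  They restrict the position of the base points,
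and the last one forces $\deg Z\le\binom{n+1}2$.

Conditions of this type persist in later work on square matrices: see
\cite{AHW,BC} for tensor product surfaces and \cite{KD} for toric
surfaces.  They can be avoided if one accepts the determinant of a
complex, or a greatest common divisor of minors \cite{BJ,BCS}.
Following an idea of \cite{ZSCC}, Chen and Wang \cite{CW} recently
required the coefficients of the relations to lie in an ideal supported
at the base points.  In this way they obtain $P^h$ as a greatest common
divisor for surfaces with arbitrary base points.  Their criterion for
the matrix to be square again assumes that certain syzygies vanish, and
for \eqref{param} its conditions on the degree cannot be met when
$m,n\ge3$.

In this paper we choose the coefficient ideal so that the matrix
\emph{becomes} square.  The main result for surfaces is
Theorem~\ref{surf}.  It shows that \emph{if $Z$ is a local complete
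intersection and the base points are resolved by two rounds of blowing
up, then $P^h$ is the determinant of a matrix of moving planes and
quadrics}.  There is no hypothesis on regularity, syzygies, saturation
or $h$.  Deeper base points are measured by an integer $\varepsilon$,
to which a curvilinear point of length $c\ge2$ contributes $c-2$, and
the conclusion holds as long as
\[
\varepsilon\le 3n-3.
\]
The theorem also admits a limited number of base points that are not
complete intersections.

Our second result, Theorem~\ref{simple}, holds for every $m$.  It shows
that \emph{if $Z$ is reduced, then $P^h$ is the determinant of a matrix
of moving hypersurfaces of degree at most $m$}.  More generally, $Z$
may be any local complete intersection whose non-reduced part imposes
independent conditions on $R_{n-1}$.

One would like the same conclusions for every local complete
intersection.  We show that this is false.  A quartic surface with
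$n=4$ and $\varepsilon=3n-2$ has no matrix of the required kind, and
for larger $n$ no fixed bound on the degrees of the moving surfaces
suffices.  What holds for every local complete intersection is that
$P^{m!h}$ is a determinant of linear forms (Corollary~\ref{power}).

Our matrices differ from those of \cite{BCD} in one respect.  The
coefficients of the relations, or \emph{blending forms}, are taken from
subspaces of $R_{n-1},R_{2n-1},\dots,R_{mn-1}$ and not from a single
$R_d$.  Under the hypotheses of \cite{BCD}, the construction gives back
their matrix (Proposition~\ref{recover}).

Several ingredients come from elsewhere.  The link between determinants
and Cohen--Macaulay modules is explained in \cite{Be1,ES}.  That Ulrich
bundles survive projection from a point of the variety is due to Kim
and Casnati \cite{K,CK}.  The local conditions in
Definition~\ref{marking} are those of \cite{CW}, and the selection of
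simple points in Theorem~\ref{simple} is the argument for truncating
Hilbert functions in \cite{GMR}.  The new steps are the criterion of
Theorem~\ref{criterion} and the treatment of multiple points, which
combines Clifford's theorem with matroid partition.

Section~\ref{form} fixes the shape of the matrices, and
Section~\ref{construction} constructs them in all dimensions.
Section~\ref{surfaces} treats surfaces with multiple base points and
gives the counterexamples.  Section~\ref{open} lists what remains open.
Appendix~\ref{curves} proves the result on curves used in
Section~\ref{surfaces}.

\section{The shape of the matrices}
\label{form}

It costs nothing to replace $\PP^m$ by a smooth projective variety $T$
of dimension $m\ge2$, and the $f_i$ by sections of a very ample line
bundle $\LL$.  We keep the notation $Z$, $P$, $h$, with $Z$ finite, and
we put
\[
\delta=h\deg P,\qquad S=\CC[X_0,\dots,X_{m+1}].
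\]
The ideal generated by the $f_i$ in the local ring $\OO_p$ of $T$ is
denoted by $I_p$.  A base point $p$ is a \emph{complete intersection}
if $I_p$ has $m$ generators.

Fix a line bundle $\MM$ and an integer $e\ge1$.  Write
$\MM(k)=\MM\otimes\LL^k$ and $M_k=H^0(\MM(k))$, and assume:
\begin{enumerate}
\item[M1:] $M_k=0$ for $k<0$.
\item[M2:] $H^i(\MM(k))=0$ for $0<i<m$ and all $k$.
\item[M3:] $H^m(\MM(k))=0$ for $k\ge e-1-m$.
\end{enumerate}
Then $M=\bigoplus_kM_k$ is a graded $S$-module on which $X_i$ acts as
$f_i$.

\begin{example}
\label{sources}
(a) For $T=\PP^m$ and $\LL=\OO(n)$, take $\MM=\OO(n-1)$ and $e=m$.
Then $M_k=R_{(k+1)n-1}$.

(b) Let $T$ be a product of $r$ projective spaces, with
$\LL=\OO(n_1,\dots,n_r)$, and take
$\MM=\OO(n_1-1,2n_2-1,\dots,rn_r-1)$.  The degrees $(i+k)n_i-1$ of
$\MM(k)$ are all nonnegative for $k\ge0$ and all negative for $k<-r$.
For $-r\le k\le-1$, one of them is $-1$.  By the K\"unneth formula,
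M1--M3 hold with $e=m-r+1$.
\end{example}

\begin{definition}
A \emph{matrix of moving hypersurfaces of order $e$} is a square matrix
$\mm=(\mm_{ij})$ over $S$ for which there are integers $0\le a_j<e$ and
$1\le c_i\le e$, and nonzero blending forms $b_j\in M_{a_j}$, such that
$\mm_{ij}\in S_{c_i-a_j}$ and
\begin{equation}
\label{follow}
\sum_j\mm_{ij}(f_0,\dots,f_{m+1})\,b_j=0\quad\text{for every }i.
\end{equation}
For $m=e=2$ we call $\mm$ a \emph{matrix of moving planes and
quadrics}.
\end{definition}

The entries have degree at most $e$, and the matrices of \cite{BCD}
have all $a_j=0$.  In general, one may put $X_0=1$ and replace $b_j$ by
$f_0^{e-1-a_j}b_j$.  The blending forms then have a common degree, and
each row follows the affine parametrization $X_i=f_i/f_0$ in the sense
of \cite{SC}.  Determinants are always understood up to a nonzero
constant.

The existence of such a matrix with determinant $P^h$ is unaffected by
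a linear change of the coordinates $X_i$.  We may therefore assume:
\begin{enumerate}
\item[C1:] The scheme $Y=V(f_1,\dots,f_m)$ is finite.  Its part
$D=Y\setminus Z$ consists of $\delta$ reduced points, at none of which
$f_0$ vanishes.
\item[C2:] If $p\in Z$ is a complete intersection, then $f_1,\dots,f_m$
generate $I_p$.
\end{enumerate}
Indeed, $\phi$ is finite and \'etale of degree $h$ over a dense open
subset of $V(P)$.  A general line meets $V(P)$ transversally in
$\deg P$ points of this subset, which gives C1 in general coordinates.
Condition C2 follows from Nakayama's lemma.

Let $\OO=\prod_{p\in Y}\OO_p$.  Trivialize $\MM$ at the points of $Y$,
and trivialize $\LL$ there by a global section $\ell$ with no zero on
$Y$.  This gives maps $M_k\to\OO$.  Put $\fg=(f_1,\dots,f_m)\OO$, and
let $V_k$ be the image of $M_k$ in $\OO_Y=\OO/\fg$.  Multiplication by
$\ell$ shows that $V_k\subset V_{k+1}$.

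\begin{lemma}
\label{koszul}
The kernel of $M_k\to V_k$ is $f_1M_{k-1}+\dots+f_mM_{k-1}$, and
$V_k=\OO_Y$ for $k\ge e-1$.
\end{lemma}

\begin{proof}
The Koszul complex resolves $\mathcal I_Y\otimes\MM(k)$ by direct sums
of the bundles $\MM(k-j)$, $1\le j\le m$.  The first assertion follows
from $H^{j-1}(\MM(k-j))=0$ for $2\le j\le m$.  If $k\ge e-1$, then also
$H^j(\MM(k-j))=0$ for $1\le j\le m$, and hence
$H^1(\mathcal I_Y\otimes\MM(k))=0$.
\end{proof}

\section{Construction of the matrix}
\label{construction}

\subsection{Choosing the blending forms}
We will impose vanishing conditions at the base points, starting in a
degree that depends on the point.  The conditions at the auxiliary
points of $D$ serve only to count dimensions.

\begin{definition}
\label{marking}
A \emph{marking} assigns to each $p\in Y$ an integer $a(p)\ge0$ and an
ideal $\fa_p$ with $\fg_p\subset\fa_p\subset\OO_p$, such that
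\begin{equation}
\label{local}
I_p\subset\fa_p\quad\text{and}\quad I_p\fa_p=\fg_p\fa_p
\qquad\text{for all }p\in Z.
\end{equation}
It determines ideals $J_k=\prod_pJ_{k,p}$ of $\OO$ by
\[
J_{k,p}=\begin{cases}\OO_p&\text{if }k<a(p),\\
\fg_p^{\,k-a(p)}\fa_p&\text{if }k\ge a(p).\end{cases}
\]
Let $Y_k\subset Y$ be the subscheme defined by $J_k+\fg$.  The marking
is \emph{adapted} if $V_k\to\OO_{Y_k}$ is bijective for every $k\ge0$.
\end{definition}

At $p$, the scheme $Y_k$ is empty for $k<a(p)$, is $V(\fa_p)$ for
$k=a(p)$, and agrees with $Y$ for $k>a(p)$.  By C2, condition
\eqref{local} is automatic at a complete intersection point.

\begin{lemma}
\label{interp}
For an adapted marking, $M_k\to\OO/J_k$ is bijective for every $k$, and
$M$ is free over $B'=\CC[X_1,\dots,X_m]$.
\end{lemma}

\begin{proof}
Both spaces vanish for $k<0$.  We prove surjectivity by induction on
$k$.  Given $\xi\in\OO$, there are $b\in M_k$ and $\xi_i\in\OO$ with
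\[
\xi\equiv b+f_1\xi_1+\dots+f_m\xi_m\pmod{J_k},
\]
since $V_k$ maps onto $\OO_{Y_k}$.  As $\fg J_{k-1}\subset J_k$, the
inductive hypothesis lets us take $\xi_i\in M_{k-1}$.

Put $w_j=\binom{j+m-1}{m-1}$.  The ideal $\fg$ is generated by a regular
sequence, so $\fg^j/\fg^{j+1}$ is free of rank $w_j$ over $\OO_Y$.
Hence $\fg_p^j/\fg_p^j\fa_p$ is free of rank $w_j$ over $\OO_p/\fa_p$.
It follows that
\[
\dim\OO/J_k=\sum_{j\ge0}w_j\deg Y_{k-j}=\sum_{j\ge0}w_j\dim V_{k-j}.
\]
By Lemma~\ref{koszul}, lifts of bases of the spaces $V_i$ generate $M$
over $B'$.  Thus the last sum is at least $\dim M_k$.  By surjectivity
it equals $\dim M_k$, which proves both assertions.
\end{proof}

\begin{theorem}
\label{criterion}
Given an adapted marking, let
\[
N_k=\{b\in M_k: b\in J_{k,p}\text{ for all }p\in Z\}.
\]
Then $N=\bigoplus_kN_k$ is an $S$-submodule of $M$.  It is presented by
a $\delta\times\delta$ matrix $\mm$ of moving hypersurfaces of order
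$e$, and $\det(\mm)=P^h$.
\end{theorem}

\begin{proof}
By \eqref{local}, $I_pJ_{k,p}\subset J_{k+1,p}$ for $p\in Z$.  So $N$ is
an $S$-submodule.  Lemma~\ref{interp} gives an isomorphism of graded
$B'$-modules $M\simeq G_Z\oplus G_D$, where
\[
G_Z=\bigoplus_k\prod_{p\in Z}\OO_p/J_{k,p},\qquad
G_D=\bigoplus_k\prod_{p\in D}\OO_p/J_{k,p}.
\]
It carries $N$ onto $G_D$.  Thus $N$ is a graded direct summand of the
free $B'$-module $M$, and so it is free over $B'$.

Let $\bar N=N/(X_1,\dots,X_m)N$.  By the same isomorphism, evaluation
identifies $\bar N_k$ with the space of functions on $D\cap Y_k$.  If
$b\in N_k$ has nonzero class in $\bar N_k$, then $b(p)\ne0$ for some
$p\in D$.  By C1, $f_0b$ does not vanish at $p$ either, so its class in
$\bar N_{k+1}$ is nonzero.  Therefore $X_0$ acts injectively on
$\bar N$.  For $k\ge e-1$ we have $V_k=\OO_Y$, hence $Y_k=Y$ and
$\dim\bar N_k=\delta$.  It follows that $\bar N$ is free of rank
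$\delta$ over $\CC[X_0]$, with a basis in degrees between $0$ and
$e-1$.

Lift this basis to elements $b_j\in N_{a_j}$.  The elements $f_0^ib_j$
form a basis of $N$ over $B'$, so the $b_j$ form a basis over
$B=\CC[X_0,\dots,X_m]$.  There is then a unique matrix $A$, with
$A_{ij}\in B_{a_i+1-a_j}$, such that
\[
f_{m+1}b_i=\sum_jA_{ij}(f_0,\dots,f_m)\,b_j .
\]
The matrix $\mm=X_{m+1}\mathrm{Id}-A$ presents $N$ over $S$ and
satisfies \eqref{follow}, with $c_i=a_i+1$.  Its determinant is
homogeneous of degree $\delta$ and monic in $X_{m+1}$.

Since $P$ annihilates $N$, we have $P(X_0,\dots,X_m,A)=0$.  If
$\det(\mm)$ vanishes at $\xi\in\CC^{m+2}$, then $\xi_{m+1}$ is an
eigenvalue of $A(\xi_0,\dots,\xi_m)$, and so $P(\xi)=0$.  As $P$ is
irreducible, $\det(\mm)$ is a power of $P$.  The exponent is
$\delta/\deg P=h$.
\end{proof}

\begin{remark}
\label{minimal}
Once the marking is known, $\mm$ is found by linear algebra in
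$M_0,\dots,M_e$.  A nonzero constant entry can be used as a pivot to
remove one row and one column.  Repeating this gives the minimal
presentation of $N$, which is again a matrix of moving hypersurfaces of
order $e$ with determinant $P^h$.
\end{remark}

\subsection{Simple base points in every dimension}
Let $Z^*$ be the union of the non-reduced components of $Z$.

\begin{theorem}
\label{simple}
Suppose that $Z$ is a local complete intersection and that
$M_0\to\OO_{Z^*}$ is surjective.  Then $P^h$ is the determinant of a
$\delta\times\delta$ matrix of moving hypersurfaces of order $e$.  In
particular, every parametrization \eqref{param} with $Z$ reduced has
such a matrix of order $m$.
\end{theorem}

\begin{proof}
By C1 and C2, $Y$ is the disjoint union of $Z^*$ and reduced points.
We construct unions of components
$Z^*\subset Y_0\subset Y_1\subset\cdots$ of $Y$ with
$V_k\simeq\OO_{Y_k}$.

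Start from $Y'=Z^*$ if $k=0$, and from $Y'=Y_{k-1}$ if $k>0$.  The map
$V_k\to\OO_{Y'}$ is onto, by hypothesis or because
$V_{k-1}\subset V_k$.  A nonzero element of its kernel is nonzero at
some reduced point $p\in Y\setminus Y'$.  Adding $p$ to $Y'$ keeps the
map surjective and lowers the dimension of the kernel.  When the kernel
is zero, put $Y_k=Y'$.

We have $Y_{e-1}=Y$.  Let $a(p)$ be the least $k$ with $p\in Y_k$, and
let $\fa_p=\fg_p$.  This marking is adapted, so
Theorem~\ref{criterion} applies.
\end{proof}

For arbitrary local complete intersections we use the covering that
produces Ulrich bundles on Veronese varieties in \cite{Be2}.

\begin{corollary}
\label{power}
If the base scheme of \eqref{param} is a local complete intersection,
then $P^{m!h}$ is the determinant of a matrix of linear forms.
\end{corollary}

\begin{proof}
Compose $\phi$ with the quotient map $(\PP^1)^m\to\PP^m$ by the
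symmetric group.  The composite has degree $m!h$, and its base scheme
is finite and locally defined by $m$ equations.  In
Example~\ref{sources}(b) we now have $e=1$.  Thus $V_0=\OO_Y$ by
Lemma~\ref{koszul}, and Theorem~\ref{simple} applies.
\end{proof}

\subsection{Comparison with the original method}
We recall the base point conditions of \cite{BCD}.  They concern
linearly independent forms $x,y,z,w\in R_n$, where $R=\CC[s,t,u]$, the
ideal $I=\langle x,y,z,w\rangle$, and a degree $d\in\{n-2,n-1\}$.  They
require that $Z$ be a finite local complete intersection and that
\begin{equation}
\label{bp}
w\in\mathrm{sat}(x,y,z),\quad \Syz(x,y,z)_d=0,\quad
\dim(R/I)_{d+n}=\deg Z.
\end{equation}

\begin{proposition}
\label{recover}
Under these conditions, Theorem~\ref{criterion} and
Remark~\ref{minimal} give a matrix of size $\binom{d+2}2$ with
determinant $P^h$, whose blending forms are a basis of $R_d$.
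\end{proposition}

\begin{proof}
Take $\MM=\OO(d)$ and $e=2$.  Let $f_0,f_1,f_2$ be general combinations
of $x,y,z$, and let $f_3=w$.  Since $x,y,z$ define $Z$, Condition C2
holds.  Condition C1 follows from Bertini's theorem and the formula
$\delta=n^2-\deg Z$.

If $b\in R_d$ vanishes on $D$, then $bf_0$ vanishes on $Y$.
Lemma~\ref{koszul} then gives a syzygy of degree $d$ on $f_0,f_1,f_2$,
so $b=0$.  Hence $R_d\simeq\OO_{D_0}$ for some $D_0\subset D$.  Put
$\fa_p=\fg_p$ everywhere, with $a(p)=0$ on $D_0$ and $a(p)=1$ elsewhere.
This marking is adapted, and it has $N_0=R_d$ and
$N_1=\mathrm{sat}(I)_{d+n}$.  Since $V_1=\OO_Y$, the space $N_1$ has
codimension $\deg Z$ in $R_{d+n}$.  The last condition of \eqref{bp}
now gives $N_1=I_{d+n}=S_1N_0$.  So $N$ is generated by $N_0$.
\end{proof}

\section{Surfaces with multiple base points}
\label{surfaces}

From now on $T=\PP^2$, $R=\CC[s,t,u]$, $\MM=\OO(n-1)$ and $e=2$.

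\subsection{The main theorem for surfaces}
Let $\pi:\tilde T\to\PP^2$ be obtained by successively blowing up the
base points $p_i$, proper or infinitely near.  Let $\mu_i\ge1$ be the
multiplicity of the linear system at $p_i$, let $E_i$ be the total
transform of the exceptional curve of $p_i$, and let $L$ be the
pullback of a line.  The $f_j$ give a linear system without base points
in the class $H=nL-\sum\mu_iE_i$.

We take general coordinates, and let $C$ be the member of this system
given by $f_1$.  By Bertini's theorem, $C$ is smooth and irreducible,
and it meets the reduced exceptional locus transversally at smooth
points.  Write
\[
E=\Big(\sum E_i\Big)\Big|_C=\sum_\gamma\kappa(\gamma)\,\gamma .
\]
Here $\gamma$ runs over the branches of the curve $f_1=0$ at the base
points, and $\kappa(\gamma)$ is the sum of the multiplicities of
$\gamma$ at the $p_i$.  Equivalently, $\kappa(\gamma)$ is the
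coefficient in $\sum E_i$ of the component through $\gamma$.  Let $U$
be the set of branches centered at complete intersection points, and
put
\[
\varepsilon=\sum_{\gamma\in U}\max\{0,\kappa(\gamma)-2\},\qquad
\sigma=\sum_{\gamma\notin U}\kappa(\gamma).
\]
Thus $\sigma$ is the sum of the $\mu_i$ over the points lying above the
base points that are not complete intersections.  A curvilinear base
point of length $c$ has one branch, with $\kappa=c$.

\begin{theorem}
\label{surf}
If $\sigma<2n$ and $\sigma+\varepsilon\le3n-3$, then $P^h$ is the
determinant of a $\delta\times\delta$ matrix of moving planes and
quadrics, with blending forms of degrees $n-1$ and $2n-1$.
\end{theorem}

\begin{proof}
We construct an adapted marking with all $a(p)=0$.  For such a marking,
$Y_k=Y$ and $V_k=\OO_Y$ when $k\ge1$.  So it suffices to make the map
\begin{equation}
\label{goal}
R_{n-1}\longrightarrow\prod_{p\in Y}\OO_p/\fa_p
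\end{equation}
bijective.

Since the coordinates are general, the members of $|H|$ given by $f_1$
and $f_2$ do not meet on the exceptional locus.  Hence $H|_C\sim D$.
Put $\Delta=\sum(\mu_i-1)E_i|_C$, and write $L$ also for $L|_C$.  The
divisor of $f_2$ on $C$ and the adjunction formula give
\begin{equation}
\label{classes}
nL\sim\Delta+E+D,\qquad K_C\sim-3L+E+D\sim(n-3)L-\Delta .
\end{equation}

We first choose a divisor on $C$.  Let
\[
\Xi=\sum_{\gamma\notin U}\kappa(\gamma)\,\gamma+
\sum_{\gamma\in U}\max\{0,\kappa(\gamma)-2\}\,\gamma .
\]
By hypothesis, $\Xi=\Xi_1+\Xi_2$ with effective divisors $\Xi_i$ such
that $\Xi_1$ contains the first sum, $\deg\Xi_1<2n$ and $\deg\Xi_2<n$.
Put
\[
A_1=\Xi_1-2L,\qquad A_2=\Xi_2-L,\qquad G=E+D-\Xi .
\]
Both $A_i$ have negative degree, and
$\deg(A_1+A_2)=\sigma+\varepsilon-3n\le-3$.  The divisor $G$ is
effective with coefficients at most $2$, and $A_1+A_2+G\sim K_C$.
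Theorem~\ref{curve} gives $0\le\Gamma'\le G$ such that $A_1+\Gamma'$ has
no cohomology.

Let $\Gamma=\Xi_1+\Gamma'$.  Then $0\le\Gamma\le E+D$, and $\Gamma$
agrees with $E$ at the branches not in $U$.  Since $\Gamma-2L$ has no
cohomology, Serre duality and \eqref{classes} give
\begin{equation}
\label{nosec}
H^0\big(C,(n-1)L-\Delta-\Gamma\big)=0.
\end{equation}
Moreover, $\deg(\Gamma-2L)=\frac12\deg K_C$ by Riemann--Roch.  As
$\deg\Delta=\sum\mu_i(\mu_i-1)$, this reads
\begin{equation}
\label{count}
\sum_i\binom{\mu_i}2+\deg\Gamma=\binom{n+1}2 .
\end{equation}

Next we define the ideals.  A subscript $p$ on a divisor denotes its
part over $p$, and $\sum_{i/p}$ denotes a sum over the $p_i$ lying over
$p$.  For integers $\nu_i\ge0$, the ideal
$\pi_*\OO_{\tilde T}(-\sum\nu_iE_i)_p$ has colength at most
$\sum_{i/p}\binom{\nu_i+1}2$, as one sees by imposing the conditions
one blow-up at a time.

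Suppose that $p\in D$ or that $p$ is a complete intersection base
point.  Let $\fa_p$ consist of the germs whose pullback to $C$ vanishes
on $\Delta_p+\Gamma_p$.  This ideal contains $f_1$, which is zero on
$C$, and it contains $f_2$ because $\Gamma\le E+D$.  The germs in
$\pi_*\OO_{\tilde T}(-\sum(\mu_i-1)E_i)_p$ vanish on $\Delta_p$, and at
most $\deg\Gamma_p$ further linear conditions put them in $\fa_p$.
Therefore
\begin{equation}
\label{colength}
\dim\OO_p/\fa_p\le\sum_{i/p}\binom{\mu_i}2+\deg\Gamma_p .
\end{equation}

At each remaining base point, put $\fa_p=\pi_*\OO_{\tilde T}(-F)_p$,
where $F=\sum\mu_iE_i$.  This ideal contains $I_p$.  Here
$\Gamma_p=E_p$ has degree $\sum_{i/p}\mu_i$, so the elements of $\fa_p$
again vanish on $\Delta_p+\Gamma_p$, and \eqref{colength} again holds.
To check \eqref{local} we use a standard argument (compare \cite{LT}).
Over a neighborhood of $p$, the forms $f_1,f_2$ generate
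$\OO_{\tilde T}(-F)$, so there is an exact Koszul complex
\[
0\to\OO_{\tilde T}\to\OO_{\tilde T}(-F)^2\to\OO_{\tilde T}(-2F)\to0.
\]
Since $R^1\pi_*\OO_{\tilde T}=0$, we get
$I_p\fa_p\subset\pi_*\OO_{\tilde T}(-2F)_p=\fg_p\fa_p$.

We have thus defined a marking.  By \eqref{nosec}, a form in the kernel
of \eqref{goal} vanishes on the irreducible curve $f_1=0$ of degree
$n$, so it is zero.  By \eqref{count} and \eqref{colength}, the target
of \eqref{goal} has dimension at most $\dim R_{n-1}$.  Hence
\eqref{goal} is bijective, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{corollary}
\label{two}
Suppose that $Z$ is a local complete intersection and that every
infinitely near base point lies in the first neighborhood of a proper
one.  Then $P^h$ is the determinant of a matrix of moving planes and
quadrics.
\end{corollary}

\begin{proof}
Every component of $\sum E_i$ has coefficient $1$ or $2$, so
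$\sigma=\varepsilon=0$.
\end{proof}

For instance, the corollary allows any collection of base points at
which $I_p$ is generated by two germs of the same multiplicity with no
common tangent.

\begin{example}
Let $q=t(s+u)$ and $(f_0,\dots,f_3)=(su^2,tq,sq,uq)$.  This is the
example on which the method of \cite{BCD} is shown there to fail.  The
base points are curvilinear of lengths $1,2,3$, so $\sigma=0$ and
$\varepsilon=1$.  With the blending forms $su$ and $q$, which cut out a
subscheme of length $4$ of $Z$, we have the matrix
\[
\mm=\begin{pmatrix}X_3&-X_0\\ X_1(X_2+X_3)&-X_2X_3\end{pmatrix}.
\]
Its determinant $X_0X_1(X_2+X_3)-X_2X_3^2$ is the implicit equation.
\end{example}

\subsection{Sharpness of the bound}
The next result holds for any choice of blending forms, since its proof
uses only the degrees of the entries.

\begin{proposition}
\label{counter}
For $n\ge3$, the parametrization
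\[
(su^{n-1}:tu^{n-1}:u^n:t^n-s^{n-1}u)
\]
has $h=1$ and a single base point, which is curvilinear of length
$n(n-1)$.  If $P$ is the determinant of a matrix of moving surfaces of
order $e$, then $e\ge n-1$.
\end{proposition}

\begin{proof}
The first three coordinates recover $(s:t:u)$, so $h=1$.  The base
point is $(1:0:0)$, with ideal $(u^{n-1},t^n-u)$.  The implicit
equation is
\[
P=X_1^n-X_2Q,\qquad Q=X_0^{n-1}+X_2^{n-2}X_3 .
\]
The only singular point of the surface is $(0:0:0:1)$, so the ring
$\Lambda=S/(P)$ is normal.  We have
\[
\Lambda[X_2^{-1}]=\CC[X_0,X_1,X_2^{\pm1}],\qquad
\Lambda/(X_2)=\CC[X_0,X_1,X_3]/(X_1^n).
\]
Hence the class group of $\Lambda$ is generated by $\fp=(X_1,X_2)$.
The symbolic powers are $\fp^{(j)}=(X_1^j,X_2)$ for $0\le j\le n$, and
$\fp^{(n)}$ is principal.

Suppose that $\det(\mm)=P$, with $\mm$ of order $e$.  The graded module
$N$ presented by $\mm$ is a maximal Cohen--Macaulay $\Lambda$-module of
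rank one.  It is therefore reflexive, and so, forgetting the grading,
$N\simeq(X_1^j,X_2)\Lambda$ for some $0\le j<n$.  The minimal graded
presentation of $N$ is a direct summand of the given one, so its
entries have degree at most $e$.

If $j=0$, the minimal presentation is $(P)$, and $e\ge n$.  If $j>0$,
then $N$ is presented over $S$ by
\[
\begin{pmatrix}X_2&-X_1^j\\ X_1^{n-j}&-Q\end{pmatrix}.
\]
So the minimal presentation has size $2$, and its entries generate the
Fitting ideal $(X_1^j,X_1^{n-j},X_2,X_0^{n-1})$.  Reducing modulo $X_1$
and $X_2$ shows that one entry has degree at least $n-1$.
\end{proof}

For $n=4$ this surface has $\sigma=0$ and $\varepsilon=10=3n-2$.  Thus
Theorem~\ref{surf} becomes false if $3n-3$ is replaced by $3n-2$.  The
proposition also shows that, for surfaces, the factor $m!=2$ in
Corollary~\ref{power} cannot be dropped.

\begin{remark}
For every $n\ge4$, the bound is sharp for the existence of an adapted
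marking.  Let $g=t^n-s^{n-1}u$, and let the $f_i$ be a general basis of
the span of $g,u^3q_1,u^3q_2,u^3q_3$, with $q_i\in R_{n-3}$ general.
The only base point $p$ has local ring $\CC[t]/(t^{3n})$, in which
$u=t^n$.  So $\varepsilon=3n-2$.

No monomial of degree $n-1$ restricts to $t^{2n-1}$ in this ring.  If
$V_0\to\OO_{Y_0}$ is surjective, then $Y_0$ must therefore have length
at most $2n-1$ at $p$.  After scaling, $f_2-f_1=u^3q$ with $q$
vanishing on $D$.  The nonzero form $u^2q\in R_{n-1}\simeq V_0$ then
vanishes on $Y_0$, and so the marking is not adapted.
\end{remark}

\section{Open Questions}
\label{open}

\begin{question}
Theorem~\ref{surf} bounds the total contribution of the deep base
points, while each of our counterexamples has a single very deep
branch.  For a local complete intersection, is it enough to assume that
$\kappa(\gamma)\le n$ for every branch?
\end{question}

\begin{question}
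We allow only a limited number of base points that are not complete
intersections.  Is $P^{2h}$ a determinant of linear forms for every
parametrized surface?  This is close to the question, raised in
\cite{Be2}, of whether every rational surface carries an Ulrich bundle
of rank $2$.
\end{question}

\begin{question}
Is there an analogue of Corollary~\ref{two} for $m\ge3$?  How far can
the factor $m!$ in Corollary~\ref{power} be lowered if matrices of
order $m$ are allowed?
\end{question}

\appendix

\section{A theorem about divisors on curves}
\label{curves}

We use two classical results.  Clifford's theorem \cite[IV.5.4]{H}
states that a divisor $A$ on a smooth projective curve with $h^0(A)>0$
and $h^1(A)>0$ satisfies $h^0(A)\le\frac12\deg A+1$.  The matroid
partition theorem \cite{EF} concerns two matroids on a finite set, with
rank functions $\rho_1$ and $\rho_2$.  It states that the set is the
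disjoint union of a $\rho_1$-independent set and a $\rho_2$-independent
set if and only if $|\Sigma|\le\rho_1(\Sigma)+\rho_2(\Sigma)$ for every
subset $\Sigma$.  For the related problem of splitting a
self-associated set of points into two bases, see \cite{EP}.

\begin{theorem}
\label{curve}
Let $C$ be a smooth irreducible projective curve.  Let $A_1,A_2$ be
divisors with $h^0(A_1)=h^0(A_2)=0$ and $\deg(A_1+A_2)\le-3$.  Let $G$
be an effective divisor, with all coefficients at most $2$, such that
$A_1+A_2+G\sim K_C$.  Then there is a divisor $0\le\Gamma\le G$ with
\[
h^0(A_1+\Gamma)=h^1(A_1+\Gamma)=0.
\]
\end{theorem}

\begin{proof}
We identify finite subsets of $C$ with reduced divisors.  If
$h^0(A)=0$, then each finite set $\Sigma$ gives an exact sequence
\begin{equation}
\label{vectors}
0\to H^0(A+\Sigma)\to\CC^\Sigma\to H^1(A)\to H^1(A+\Sigma)\to0 .
\end{equation}
The basis vector of $x\in\Sigma$ maps to a vector $v_A(x)$ which, up to
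a nonzero scalar, does not depend on $\Sigma$.  These vectors span a
space of dimension $|\Sigma|-h^0(A+\Sigma)$.

Write $G=G'+G''$, where $G'$ is the support of $G$ and $G''$ is the set
of points with coefficient $2$.  We claim that
\begin{equation}
\label{cliff}
h^0(A_1+\Sigma)+h^0(A_2+\Sigma)\le|\Sigma|
\qquad\text{for all }\Sigma\subset G''.
\end{equation}
If one term is zero, this follows from \eqref{vectors}.  Suppose that
both are positive.  Since $G-2\Sigma$ is effective and
\[
K_C-(A_1+\Sigma)\sim(A_2+\Sigma)+(G-2\Sigma),
\]
we have $h^1(A_1+\Sigma)>0$, and likewise $h^1(A_2+\Sigma)>0$.  By
Clifford's theorem, the left side of \eqref{cliff} is at most
\[
|\Sigma|+\tfrac12\deg(A_1+A_2)+2\le|\Sigma|+\tfrac12 .
\]
As it is an integer, the claim follows.

Now apply the partition theorem to the matroids on $G''$ defined by the
vectors $v_{A_1}(x)$ and $v_{A_2}(x)$.  Its hypothesis is exactly
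\eqref{cliff}.  We obtain $G''=\Sigma_1+\Sigma_2$ with
$h^0(A_i+\Sigma_i)=0$ for $i=1,2$.

Put $A=A_1+\Sigma_1$.  Then $h^0(A)=0$, and Serre duality gives
\[
h^1(A+G')=h^0(A_2+\Sigma_2)=0 .
\]
By \eqref{vectors}, the vectors $v_A(x)$ with $x\in G'$ span $H^1(A)$.
Choose $\Sigma\subset G'$ indexing a basis.  Then $A+\Sigma$ has no
cohomology, and $\Gamma=\Sigma_1+\Sigma$ satisfies $0\le\Gamma\le G$.
\end{proof}

\end{document}
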